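\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}
\usepackage{cite}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Observation}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\vol}{\mathsf{vol}}
\newcommand{\hp}{\mathsf{hp}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\aug}{\mathsf{aug}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}

\title{Approximation Schemes for Minimum Box Partitions in Every Fixed Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

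\maketitle

\begin{abstract}
In the minimum box partition problem we are given $n$ points in a $d$-dimensional box. The box must be divided into smaller boxes, none with a point in its interior, using dividing walls of the least possible total area. The planar case is the classical minimum edge-length rectangular partition problem, for which Mitchell's guillotine method gives a $(1+\eps)$-approximation in time $n^{O(1/\eps)}$. For $d\geq 3$, the best known ratio has been $2d-4+4/d$, proved by Gonzalez et al.\ in 1994.

We determine which kind of approximation scheme the problem has in each fixed dimension. For every $d$ there is a polynomial-time approximation scheme. In the plane there is an efficient one, running in time $f(\eps)\,n^{O(1)}$. For every $d\geq 3$, no efficient scheme exists unless $\mathrm{FPT}=\mathrm{W}[1]$.
\end{abstract}

\section{Introduction}

Dividing a region into simple pieces with as little boundary as possible is one of the oldest optimization problems in computational geometry. Lingas, Pinter, Rivest and Shamir~\cite{LPRS82} introduced the version for rectangles in 1982, as a model for defining routing channels in VLSI design. They solved it in polynomial time for rectilinear polygons without holes (see~\cite{KLA21} for a faster algorithm), and showed that it is NP-hard when holes are allowed.

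The most studied hard case is the one where the region is a rectangle and the holes are single points. It is the standard first example of the guillotine method for geometric approximation~\cite[Chapter 5]{DKH12}, and it makes sense in any dimension. A survey is given by Gonzalez and Zheng~\cite{GZ07}.

\subsection{Box Partitions and Their Approximation}

An instance of \emph{minimum box partition} is an axis-parallel box in $d$ dimensions with $n$ points in its interior. A solution is a partition into axis-parallel boxes such that no point is interior to any of them. Its cost is the $(d-1)$-dimensional volume of the walls that are added.

In the plane, the best partition obtainable by recursive side-to-side cuts (a \emph{guillotine partition}) can be found by dynamic programming. Du, Pan and Shing~\cite{DPS86} showed that it is a 2-approximation, and Gonzalez and Zheng~\cite{GZ89} lowered the bound to 1.75. Mitchell's $m$-guillotine subdivisions~\cite{Mit99} lead to a polynomial-time approximation scheme (PTAS) with running time $n^{O(1/\eps)}$; see~\cite{DKH12}. For problems such as the Euclidean TSP, Arora's portals~\cite{Aro98} remove the dependence of the exponent on $\eps$. Portals do not work here, because a wall must pass exactly through its points and cannot make a detour. The survey of Cardei et al.~\cite{CCCD03} points out this obstacle, and asks whether the degree of the polynomial can still be made independent of $\eps$.

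Less is known in higher dimensions. A divide-and-conquer algorithm has ratio $2d$~\cite{GRZ93}, and the best guillotine partition has ratio at most $2d-4+4/d$~\cite{GRSZ94}. To our knowledge the latter bound, which is $10/3$ in three dimensions, has not been improved by any algorithm.\\

We settle both the planar question and the approximability in higher dimensions. Theorem~\ref{thm:ptas} gives a PTAS for every fixed $d$, with running time $n^{O(1/\eps^{d-1})}$. Theorem~\ref{thm:eptas} gives an \emph{efficient} PTAS (EPTAS) in the plane, that is, one with running time $f(\eps)\,n^{O(1)}$. Both algorithms are deterministic. Theorem~\ref{thm:hard} and Corollary~\ref{cor:hard} show that there is no EPTAS for any $d\geq 3$, unless $\mathrm{FPT}=\mathrm{W}[1]$.

Both algorithms are analysed by augmenting an optimal partition. A thin box can be cut across many times, at a price that is small compared with its own surface. After this is done, only a few boxes matter at any one place and scale. The first algorithm guesses their coordinates. The second guesses only their rough positions, and finds the coordinates by solving a 2-SAT formula. This is possible because a point near a corner of a rectangle constrains two coordinates. Near a corner of a three-dimensional box it constrains three, and this is the source of the hardness result.

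\subsection{Related Techniques}

Several of our tools are borrowed. Randomly shifted dissections are due to Arora~\cite{Aro98}, and dynamic programming over windows with few crossings is due to him and to Mitchell~\cite{Mit99}. Choosing a random residue class of scales is a form of the shifting technique of Hochbaum and Maass~\cite{HM85}. The translation of monotone two-variable constraints into 2-SAT is the one used by Agrawal et al.~\cite{AKLSZ20} for guarding polygons. Ruling out an EPTAS by a reduction from a grid tiling problem follows Marx~\cite{Mar07}, and we use the variant introduced by Marx and Sidiropoulos~\cite{MS14}.

\subsection{Organization}

Section 2 fixes the notation and proves a rounding lemma. Section 3 contains the PTAS, Section 4 the planar EPTAS, and Section 5 the lower bound. These three sections can be read independently. Section 6 lists some questions that remain open.

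\section{Preliminaries}

\subsection{Basic notions}

A \emph{box} is a product of $d$ closed intervals of positive length, and \emph{area} means $(d-1)$-dimensional volume. The input consists of a box $W_0$, called the \emph{container}, and a set $P$ of $n\geq 1$ points in its interior. Coordinates are rational, running times count arithmetic operations, and $0<\eps\leq 1$.

A box is \emph{empty} if its interior contains no point of $P$. To avoid a clash of terms, we call a set with no elements \emph{void}. A box \emph{meets} another if their interiors intersect. A \emph{partition} of a box $W$ is a finite set $\cR$ of boxes with union $W$, no two of which meet. It is \emph{valid} if all its boxes are empty.

A facet of $R\in\cR$ is \emph{inner} if it does not lie on the boundary of $W$. We write $\sigma(R)$ for the total area of the inner facets of $R$, so that
$$\cost(\cR)=\frac12\sum_{R\in\cR}\sigma(R).$$
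The least cost of a valid partition of $W_0$ is denoted $\OPT$. We say that $R$ \emph{spans} $W$ in direction $i$ if the two boxes have the same $i$th interval.

\begin{remark}\label{obs:volume}
If $R$ has side length $w$ in a direction in which it does not span $W$, then $\vol(R)\leq w\,\sigma(R)$. Hence the boxes of $\cR$ with a non-spanning side of length at most $w$ have total volume at most $2w\cdot\cost(\cR)$. In particular, if $|\cR|\geq2$ and the longest side of $W$ has length $a$, then $\cost(\cR)\geq\vol(W)/(2a)$.
\end{remark}
\begin{proof}
The box $R$ has an inner facet normal to that direction, of area $\vol(R)/w$. The other statements follow by summing over $R$.
\end{proof}

\subsection{Rounding to the Hanan Grid}

In each direction, the coordinates of $P$ divide the side of $W_0$ into at most $n+1$ \emph{gaps}. A product of $d$ gaps is a \emph{Hanan cell}, and a box that is a union of such cells is a \emph{Hanan box}.

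Choose a \emph{sample value} in the interior of every gap, different from all coordinates of the finitely many boxes under consideration. This gives every Hanan cell a sample point. For a box $R$, let $\langle R\rangle$ be the union of the Hanan cells whose sample points lie in $R$. It is either void or a Hanan box.

\begin{lemma}\label{lem:round}
If $\cR$ is a valid partition of $W_0$, then so is the set of non-void boxes $\langle R\rangle$ with $R\in\cR$. The sample values can be chosen so that its cost is at most $\cost(\cR)$. In the plane, such values can be found in polynomial time.
\end{lemma}
\begin{proof}
Every sample point lies in exactly one box of $\cR$, so we get a partition. If $p\in P$ is interior to $\langle R\rangle$, then $R$ contains sample values on both sides of $p$ in every direction, so $p$ is interior to $R$. Thus the partition is valid.

Choose the sample values uniformly and independently. Fix a direction $i$ and a product $Q$ of gaps in the other directions. Suppose that the line in direction $i$ through the sample point of $Q$ passes $X$ times from one box of $\cR$ to another. The rounded partition then has at most $X$ walls normal to $i$ over $Q$, each of the same area as $Q$. The expectation of $X$ times this area is exactly the area of the walls of $\cR$ normal to $i$ over $Q$. Summing over $i$ and $Q$ proves the bound. In the plane $Q$ is a single gap, and we choose its sample value to minimize $X$.
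\end{proof}

In particular, some optimal partition consists of Hanan boxes.

\section{Box Partitions have a PTAS in every Fixed Dimension}

We first describe the partitions that the algorithm can find. A box $R$ \emph{crosses} a box $W$ if it meets $W$ and is not contained in $W$.

\begin{definition}[Separable partition]
A \emph{cut tree} is a full binary tree of boxes, called \emph{windows}. Its root is $W_0$, and the children of a window are the two boxes into which some hyperplane divides it. A partition of $W_0$ is \emph{$m$-separable} if there is a cut tree in which every window is crossed by at most $m$ of its boxes, and every leaf is met by at most $m$ of its boxes.
\end{definition}

Put the lower corner of $W_0$ at the origin and let $\delta=\eps/(2d)$. Let $L$ be a power of two that is at least $2/\delta$ times the longest side of $W_0$, and choose $o$ uniformly from $[-L,0)^d$. For a power of two $\ell$, possibly less than 1, the grid $G_\ell$ consists of the hyperplanes $x_i\in o_i+\ell\mathbf{Z}$. The cell of $G_{2L}$ with lower corner $o$ contains $W_0$.

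\begin{definition}[Augmented partition]
Let $\cR$ be a valid partition of $W_0$. For $R\in\cR$, let $t(R)$ be the length of its shortest non-spanning side, and let $\ell(R)\leq L$ be the least power of two that is at least $t(R)/\delta$. The partition $\aug(\cR)$ is obtained by cutting each $R$ into \emph{pieces} along $G_{\ell(R)}$.
\end{definition}

The number $t(R)$ is defined because $W_0$ is not empty. Clearly $\aug(\cR)$ is valid.

\begin{lemma}\label{lem:augcost}
$\E[\cost(\aug(\cR))]\leq(1+\eps)\,\cost(\cR)$.
\end{lemma}
\begin{proof}
If $R$ has side length $w$ in direction $i$, it is cut by $w/\ell(R)$ hyperplanes normal to $i$ in expectation, and each cut has area $\vol(R)/w$. By Observation~\ref{obs:volume}, the expected area added inside $R$ is
$$\frac{d\,\vol(R)}{\ell(R)}\leq\frac{d\delta\,\vol(R)}{t(R)}\leq d\delta\,\sigma(R).$$
The sum over all $R$ is at most $2d\delta\,\cost(\cR)=\eps\,\cost(\cR)$.
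\end{proof}

\begin{lemma}\label{lem:separable}
For every $o$, the partition $\aug(\cR)$ is $m$-separable with $m=\lfloor 2d(2/\delta+2)^{d-1}\rfloor$.
\end{lemma}
\begin{proof}
Start with the cell of $G_{2L}$ that contains $W_0$, and halve it recursively in the directions $1,\ldots,d$ in cyclic order. Stop when the resulting boxes are too small to contain any piece. Intersect all boxes with $W_0$ and omit the cuts that divide nothing. This gives a cut tree. Every piece that meets a leaf crosses it, so it is enough to count crossings.

Each window is $W=D\cap W_0$, where for some $\ell$ the box $D$ has its facets on $G_\ell$ and lies in a cell of $G_{2\ell}$. If $\ell(R)\leq\ell$, no piece of $R$ crosses $W$. Otherwise $\ell(R)\geq2\ell$. In this case at most one piece of $R$ meets $W$, and $t(R)>\delta\ell$.

If that piece crosses $W$, then the interior of $R$ intersects the relative interior of some facet $F$ of $W$. Consider one of the $d-1$ intervals $I$ whose product is $F$. Its length is at most $2\ell$. The corresponding interval of $R$ either reaches an end of $I$, or lies inside $I$ and is longer than $\delta\ell$. Place at most $2/\delta+2$ test values in $I$, at most $\delta\ell$ apart, with one sufficiently close to each end. In both cases the interval of $R$ has a test value in its interior. So $R$ has in its interior one of at most $(2/\delta+2)^{d-1}$ test points on $F$. Different boxes contain different test points, and $W$ has $2d$ facets.
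\end{proof}

\begin{theorem}\label{thm:ptas}
For every fixed $d\geq2$, a valid partition of cost at most $(1+\eps)\OPT$ can be computed in time $n^{O(1/\eps^{d-1})}$, for $n\geq2$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:augcost} and~\ref{lem:separable}, there is a valid $m$-separable partition of cost at most $(1+\eps)\OPT$. Round it by Lemma~\ref{lem:round}. Round the windows of its cut tree with the same sample values, again omitting cuts that divide nothing. If $\langle R\rangle$ meets $\langle W\rangle$ then $R$ meets $W$, and if $R\subseteq W$ then $\langle R\rangle\subseteq\langle W\rangle$. So the rounded partition is still $m$-separable, and now all boxes and windows are Hanan boxes. In the rest of the proof we consider only Hanan boxes.

We use dynamic programming. A state is a pair $(W,\cC)$, where $\cC$ is a set of at most $m$ empty boxes that cross $W$ and do not meet each other. A solution for the state is a set of empty boxes inside $W$ that meet neither each other nor $\cC$, and that cover $W$ together with $\cC$. Its value is the sum of $\sigma(R)/2$ over its boxes, with $\sigma$ taken relative to $W_0$. For each state, in order of increasing $W$, we store the best solution among the following.
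\begin{itemize}
\item Any solution with at most $m$ boxes.
\item Cut $W$ into $W_1$ and $W_2$. Choose a set $\cN$ of at most $m$ empty boxes inside $W$ that meet both $W_1$ and $W_2$, such that no two members of $\cC\cup\cN$ meet. Let $\cC_i$ consist of the members of $\cC\cup\cN$ that meet $W_i$. If both $(W_i,\cC_i)$ are states with stored solutions, take the union of these solutions and $\cN$.
\end{itemize}
Everything stored is a solution for its state. Now let $W$ be a window of the rounded cut tree, and let $\cC$ be the boxes of the rounded partition that cross it. By induction from the leaves, the value stored for $(W,\cC)$ is at most the value of the boxes of that partition inside $W$. At the root this gives the required bound.

There are at most $(n+2)^{2d}$ Hanan boxes. Hence there are $n^{O(dm)}$ states and choices, and $m=O(1/\eps^{d-1})$.
\end{proof}

\section{Rectangular Partitions have an EPTAS}

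In this section $d=2$. We fix an integer $k\geq2$, which will be $\Theta(1/\eps)$, and put $\Lambda=2^k$.

\begin{lemma}\label{lem:integer}
At the price of replacing $1+\eps$ by $(1+\eps)^2$, we may assume that all input coordinates are multiples of $k$ in $[0,N]$, where $N=O(kn^4/\eps)$.
\end{lemma}
\begin{proof}
Let $b$ be the shorter side of $W_0$. Then $b/2\leq\OPT\leq nb$, by Observation~\ref{obs:volume} and by cutting through every point. Shorten each gap that is longer than $5nb$ to length $5nb$. Then round every gap up to a multiple of $\gamma=\eps b/(4n(n+1))$. The valid Hanan partitions of the two instances correspond to each other. There are at most $2(n+1)$ gaps, and each is traversed by at most $n$ walls. So the new optimum is at most $\OPT+\eps b/2\leq(1+\eps)\OPT$.

Take a $(1+\eps)$-approximation for the new instance and round it by Lemma~\ref{lem:round}. Its cost is at most $(1+\eps)^2\OPT\leq4nb$, so none of its walls traverses a shortened gap. The corresponding partition of the original instance is therefore no more expensive. Finally, rescale so that $\gamma=k$.
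\end{proof}

From now on all rectangles have integer coordinates. Let $\hp(R)$ be the half-perimeter of $R$. The \emph{weight} of a partition $\cR$ of $W$ is
$$\wt(\cR)=\sum_{R\in\cR}\hp(R)=\cost(\cR)+\hp(W).$$

The algorithm maintains a table with a valid partition of every rectangle $W\subseteq W_0$, whose weight we call $U(W)$. Initially this is $\{W\}$ if $W$ is empty, and the partition into unit squares otherwise. An entry is replaced whenever one of three rules finds a lighter partition. The first rule restricts the partition of a larger rectangle to $W$. The second cuts $W$ into two rectangles and joins their partitions. When neither rule gives an improvement, we have
\begin{equation}\label{eq:closed}
U(W)\leq U(W')\ \text{ if }W\subseteq W',\qquad U(W)\leq U(W_1)+U(W_2)\ \text{ if }\{W_1,W_2\}\text{ partitions }W.
\end{equation}
Also, $U(W)=\hp(W)$ whenever $W$ is empty. The third rule is tried only when (\ref{eq:closed}) holds, and needs some definitions.

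\begin{definition}[Grid and packing]
A \emph{grid} on $W$ is given by an integer shift and an integer spacing $\ell\leq\Lambda N$, such that both sides of $W$ are at most $\Lambda\ell$. Its \emph{lines} are the lines of the shifted $\ell\times\ell$ square grid that intersect $W$, together with the four lines bounding $W$. They divide $W$ into at most $(\Lambda+1)^2$ \emph{cells}. A \emph{packing} is a set of empty rectangles in $W$, no two of which meet, each of which (as a closed set) intersects both a vertical and a horizontal line.
\end{definition}

A member of a packing that meets a cell $C$ contains a corner of $C$, and different members contain different corners. So at most four members meet $C$, and a packing has $O(\Lambda^2)$ members.

We call $C$ a \emph{corner cell} if some member has a corner in the interior of $C$. Otherwise $C$ is \emph{plain}. In a plain cell, every member that meets $C$ covers a whole side of $C$. The part of a plain cell left uncovered is therefore void, or a rectangle that spans $C$ in at least one direction.

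\begin{definition}[Residual]
The \emph{residuals} of a packing are its corner cells, taken whole, and the non-void uncovered parts of its plain cells. A plain cell is \emph{mixed} if it has a residual that is not the whole cell.
\end{definition}

\begin{lemma}\label{lem:grid}
Suppose that (\ref{eq:closed}) holds. Given $W$ and a grid on it, one can compute in time $2^{O(\Lambda^2\log\Lambda)}N^{O(1)}$ a valid partition of $W$ whose weight, for every packing $\cB$, is at most
\begin{equation}\label{eq:grid}
\sum_{B\in\cB}\Big(\big(1+\tfrac2k\big)\hp(B)+40\ell\Big)+\sum_{X\text{ residual of }\cB}U(X).
\end{equation}
\end{lemma}
\begin{proof}
Fix $\cB$. We guess two things about it, meaning that we try all possibilities and keep the lightest result.

The first is its \emph{type}: the relative order, including ties, of the $x$-coordinates of all members and vertical lines, and likewise for the $y$-coordinates. The type guarantees that members do not meet. It determines which cells are corner cells and which are mixed, and which coordinates bound each residual.

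The second is a \emph{threshold} $\theta_C$ for each mixed cell $C$. Let $X$ be the residual in $C$. The rest of $C$ consists of at most two empty rectangles, of total half-perimeter at most $3\ell$. By (\ref{eq:closed}), $U(X)\leq U(C)\leq U(X)+3\ell$. So one of the numbers $U(C)-i\ell/k$, with $0\leq i\leq3k$, can serve as $\theta_C$ with
$$U(X)\leq\theta_C\leq U(X)+\ell/k.$$
There are $2^{O(\Lambda^2\log\Lambda)}$ guesses in all.

\begin{claim}\label{cl:sat}
In time polynomial in $N$ and $\Lambda$, one can find a packing of the guessed type whose residual $X$ in each mixed cell $C$ has $U(X)\leq\theta_C$, if such a packing exists.
\end{claim}
\noindent\emph{Proof of claim.} For each unknown coordinate $z$ and each integer $0\leq a\leq N+1$, introduce a Boolean variable $[z\geq a]$. Add the implications $[z\geq a+1]\Rightarrow[z\geq a]$, and require $[z\geq0]$ and $\neg[z\geq N+1]$. Every comparison of $z$ with a constant is now a literal. We express all requirements by clauses with at most two literals.

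\emph{Type.} The relation $z\leq z'$ is expressed by $[z\geq a]\Rightarrow[z'\geq a]$ for all $a$, and $z<z'$ by $[z\geq a]\Rightarrow[z'\geq a+1]$. Comparisons with lines are unit clauses.

\emph{Emptiness.} A point $p$ is not interior to the member $[x_1,x_2]\times[y_1,y_2]$ if and only if
$$x_1\geq p_x\ \vee\ x_2\leq p_x\ \vee\ y_1\geq p_y\ \vee\ y_2\leq p_y.$$
The type gives a vertical line $x=g$ with $x_1\leq g\leq x_2$. If $p_x>g$ the first literal is false, and if $p_x<g$ the second is false. If $p_x=g$, the type decides both. The same holds in the other direction, so at most two literals remain undecided.

\emph{Thresholds.} Suppose, by symmetry, that the residual in $C=I\times I'$ is $[x,x']\times I'$. Each of $x$ and $x'$ is an unknown coordinate or a constant. For every subinterval $[a,a']\subseteq I$ with $U([a,a']\times I')>\theta_C$, add the clause $x>a\,\vee\,x'<a'$. Since $U$ is monotone, these clauses all hold exactly when $U([x,x']\times I')\leq\theta_C$.

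The result is a 2-SAT formula of polynomial size, which proves the claim.\\

For the right guess the formula is satisfiable, as $\cB$ shows. Let $\cB'$ be the packing found. We form a valid partition from the members of $\cB'$, the stored partitions of the residuals of plain cells, and the following rectangles in each corner cell $C$. At most four vertical and four horizontal sides of members pass through the interior of $C$. Extend them across $C$, cut the stored partition of $C$ along them, and discard the parts that lie in members. What remains has weight at most $U(C)+8\ell$.

We compare the total with (\ref{eq:grid}). Corresponding coordinates of $\cB$ and $\cB'$ differ by less than $\ell$, which adds at most $4\ell$ per member. There are at most four corner cells per member, which adds at most $32\ell$ per member. Each mixed cell adds at most $\ell/k$, and has a side of some $B\in\cB$ passing through its interior. The sides of $B$ pass through at most $2\hp(B)/\ell+8$ cells, so this adds at most $\frac2k\hp(B)+4\ell$ for $B$.
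\end{proof}

The third rule applies Lemma~\ref{lem:grid} to $W$ and any grid on it. We call the table \emph{stable} when no rule improves any entry. In a stable table, $U(W)$ is at most (\ref{eq:grid}) for every grid and every packing.

\begin{lemma}\label{lem:stable}
There is an absolute constant $c$ with the following property. If the table is stable, and $\cR$ is a valid partition of $W$ whose coordinates are multiples of $k$, then $U(W)\leq(1+c/k)\,\wt(\cR)$.
\end{lemma}
\begin{proof}
Choose $r$ uniformly from $\{1,\ldots,k\}$. Define the scales $\ell_0=1$ and $\ell_j=2^{r+(j-1)k}$ for $1\leq j\leq J$, where $\ell_J$ is the first scale larger than $N$. Then $2\ell_j\leq\ell_{j+1}\leq\Lambda\ell_j$ and $\ell_J\leq\Lambda N$. Choose an integer shift uniformly modulo $\ell_J$ in both directions, and let $G_j$ be the square grid with this shift and spacing $\ell_j$. These grids are nested.

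For $R\in\cR$, let $t(R)\geq k$ be the length of its shorter side. Its \emph{level} is the index $j$ with $\ell_j\leq t(R)<\ell_{j+1}$, and we write $\ell^-(R)=\ell_j$ and $\ell^+(R)=\ell_{j+1}$. Each power of two other than 1 is a scale with probability at most $1/k$. Summing geometric series gives
\begin{equation}\label{eq:scales}
\E\left[\frac{\ell^-(R)}{t(R)}\right]\leq\frac3k,\qquad\E\left[\frac{t(R)}{\ell^+(R)}\right]\leq\frac2k.
\end{equation}

We define \emph{regions} from the top down. The only region of level $J+1$ is $W$. On a region $X$ of level $j+1$ we use the grid $G_j$ and the set
$$\cB(X)=\{R\cap X\mid R\in\cR\text{ meets }X\text{ and }t(R)\geq\ell_j\}.$$
Its residuals become regions of level $j$. By induction, each region of level $j\leq J$ lies in a square of $G_j$, and each square contains at most one. In particular, the sides of $X$ are at most $\Lambda\ell_j$, as a grid on $X$ requires. The set $\cB(X)$ is a packing: in each direction $R$ intersects a line of $G_j$, and $R\cap X$ either intersects that line or reaches a side of $X$. For $j=0$ the packing covers $X$ and has no corner cells, so there are no regions of level 0.

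Applying (\ref{eq:grid}) to every region gives
\begin{equation}\label{eq:unroll}
U(W)\leq\sum_{j=0}^{J}\ \sum_{X\text{ of level }j+1}\ \sum_{R\cap X\in\cB(X)}\Big(\big(1+\tfrac2k\big)\hp(R\cap X)+40\ell_j\Big).
\end{equation}
The rectangle $R$ in a term has level at least $j$. We split the terms into two cases.\\

\textbf{Case 1:} $R$ has level exactly $j$.

Fix $R$, and let $\lambda$ be the length of its longer side. Its terms of this kind come from different squares of $G_{j+1}$. So the half-perimeters $\hp(R\cap X)$ add up to at most $\hp(R)$ plus the length of $G_{j+1}$ inside $R$. Given $r$, the expectation of this length is at most $2\lambda\,t(R)/\ell^+(R)$.

Since $t(R)<\ell^+(R)$, the number of terms is at most $2(\lambda/\ell^+(R)+2)\leq6\lambda/t(R)$. By (\ref{eq:scales}), the expected sum of these terms is at most
$$\big(1+\tfrac2k\big)\big(1+\tfrac4k\big)\hp(R)+240\cdot\tfrac3k\,\hp(R).$$

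\textbf{Case 2:} $R$ has level greater than $j$.

Here $X$ is a residual of some region $Y$, and $R\cap Y$ belongs to $\cB(Y)$. The residual of a plain cell meets no member, so $X$ is a corner cell of $\cB(Y)$. It follows that $X$ has at most four terms of this kind. Each is at most $4\ell_{j+1}+40\ell_j\leq24\ell_{j+1}$.

The interior of $X$ contains a corner of some member $R'\cap Y$ of $\cB(Y)$. This point is interior to $Y$, so it is a corner of $R'$, and $R'$ has level at least $j+1$. We charge the terms of $X$ to $R'$. A rectangle $R'$ is charged by at most four regions of each level $i$, and only when $\ell_i\leq\ell^-(R')$. Its total charge is therefore at most $4\cdot96\cdot2\ell^-(R')$. By (\ref{eq:scales}), this is $O(\hp(R')/k)$ in expectation.\\

Together the cases show that the right side of (\ref{eq:unroll}) has expectation at most $(1+c/k)\,\wt(\cR)$ for an absolute constant $c$. The left side does not depend on the random choices.
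\end{proof}

\begin{theorem}\label{thm:eptas}
In the plane, a valid partition of cost at most $(1+\eps)\OPT$ can be computed in time $2^{2^{O(1/\eps)}}n^{O(1)}$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:integer}, and run the three rules until the table is stable. There are $O(N^4)$ entries, each a positive integer that is at most $2N^2$, so there are $O(N^6)$ improvements. By Lemma~\ref{lem:grid}, finding an improvement, or seeing that there is none, takes time $2^{O(\Lambda^2\log\Lambda)}N^{O(1)}$.

It remains to pass from weight to cost. For every valid partition $\cR$ of a rectangle $W$, with coordinates that are multiples of $k$, we show by induction on $|\cR|$ that
$$U(W)-\hp(W)\leq(1+2c/k)\,\cost(\cR).$$
If $|\cR|=1$, both sides are zero. Suppose next that some side-to-side cut of $W$, of length $\lambda$, passes through the interior of no rectangle of $\cR$. Its two parts satisfy $\hp(W_1)+\hp(W_2)=\hp(W)+\lambda$. The inequality then follows from (\ref{eq:closed}) and the induction hypothesis.

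In the remaining case, no rectangle spans $W$ in either direction, since one of its sides would be such a cut. So each $R$ has both a vertical and a horizontal inner side, and $\wt(\cR)\leq\sum_R\sigma(R)=2\,\cost(\cR)$. Lemma~\ref{lem:stable} now gives $U(W)-\hp(W)\leq\cost(\cR)+(c/k)\,\wt(\cR)$, which is enough.

Apply the inequality to an optimal Hanan partition of $W_0$, with $k\geq2c/\eps$. The stored partition of $W_0$ is then a $(1+\eps)$-approximation for the integer instance. Starting with $\eps/3$ in place of $\eps$ covers the loss in Lemma~\ref{lem:integer}.
\end{proof}

\section{There is no EPTAS in Three or more Dimensions}

We reduce from \textsc{Grid Tiling with $\leq$}. An instance consists of integers $k,N$ and non-void sets $S_{ij}\subseteq\{1,\ldots,N\}^2$ for $1\leq i,j\leq k$. The task is to choose $(a_{ij},b_{ij})\in S_{ij}$ such that $a_{ij}\leq a_{i+1,j}$ and $b_{ij}\leq b_{i,j+1}$ whenever both sides are defined. This problem is W[1]-hard with parameter $k$. Under the Exponential Time Hypothesis (ETH), it has no algorithm with running time $f(k)N^{o(k)}$ for any computable $f$~\cite{MS14}, \cite[Section 14.4]{CFK15}.

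The reduction forces a collection of large cubes into any good partition. Each cube can move three of its facets slightly, subject to one constraint. Neighbouring cubes save a wall when their facets are flush.

\subsection{Constraints on a Hexagonal Network}

Let
$$c_0=(0,0,0),\quad c_1=(1,-1,-1),\quad c_2=(2,-2,0),\quad c_3=(1,-3,1),\quad c_4=(0,-2,2),\quad c_5=(-1,-1,1),$$
with indices modulo 6. The \emph{sites} are the points $c_h^{ij}=c_h+i(4,-2,-2)+j(-2,4,-2)$ for $1\leq i,j\leq k$. They are distinct, because the three coordinates of a translation vector are congruent modulo 6, and this fails for every difference of two distinct $c_h$.

If $h$ is even, the site is \emph{even}: its coordinates are even and have sum 0. Otherwise it is \emph{odd}: its coordinates are odd and have sum $-1$. An even site $c$ and an odd site $c'$ are \emph{adjacent in direction $e$} if $c'-c$ is $+1$ in coordinate $e$ and $-1$ in the other two. Non-adjacent sites differ by at least 2 in some coordinate.

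Each site has at most one neighbour in each direction. The sites $c_0^{ij},\ldots,c_5^{ij}$ form a cycle, which uses two directions at each site. We call the third direction \emph{outer}. The outer adjacencies are
$$c_2^{ij}\sim c_5^{i+1,j},\qquad c_0^{ij}\sim c_3^{i,j+1},\qquad c_4^{ij}\sim c_1^{i-1,j-1}.$$

Number the elements of each $S_{ij}$ from 1. If element number $s$ is $(a,b)$, we give the site $c_h^{ij}$ an \emph{allowed triple}, with one entry for each direction. The entry towards $c_{h+1}^{ij}$ is $s$, and the entry towards $c_{h-1}^{ij}$ is $-s$. The outer entry is $-b,0,-a,b,0,a$ for $h=0,\ldots,5$ respectively. All entries lie in $[-m,m]$, where $m=N^2$.

An assignment of a real triple to every site is \emph{flush} if, for any two adjacent sites, the entries in their common direction have sum zero. It is \emph{permitted} if every triple is coordinatewise at most some allowed triple of its site.

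\begin{lemma}\label{lem:network}
The grid tiling instance has a solution if and only if there is a flush permitted assignment. In that case there is one with all entries in $[-m,m]$.
\end{lemma}
\begin{proof}
Given a solution, use at each site the allowed triple of the chosen element. Then lower the outer entry of $c_5^{i+1,j}$ to $a_{ij}$, and that of $c_3^{i,j+1}$ to $b_{ij}$.

Conversely, take a flush permitted assignment and fix $i,j$. Let $s_h$ be the number of an element whose allowed triple bounds the triple of $c_h^{ij}$. Flushness gives $0\leq s_h-s_{h+1}$ for all $h$, so the six numbers are equal. Choose this element of $S_{ij}$. The outer adjacencies give $0\leq-a_{ij}+a_{i+1,j}$ and $0\leq-b_{ij}+b_{i,j+1}$.
\end{proof}

\subsection{The Construction}

Let $A=20k$. The \emph{local coordinates} of a point $x$ at a site $c$ are
$$u=\pm(x-Ac)-\tfrac A2(1,1,1),$$
with sign $+$ if $c$ is even and $-$ if $c$ is odd. The \emph{chamber} of $c$ is the cube $u\in[-A-1,0]^3$. If two sites are adjacent in direction $e$, their chambers intersect in a $2\times2$ square, called a \emph{door}. In the local coordinates of either site, the door is given by $u_e=0$, with the other two coordinates in $[-A-1,-A+1]$. Chambers of non-adjacent sites are at distance at least $A-2$.

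The container is the bounding box of the chambers, enlarged by 1 on all sides. Its sides have length $O(k^2)$. The facets of the chambers lie in $O(k)$ planes, all at integer coordinates, which we call the \emph{main planes}. They divide the container into bricks, and the bricks outside the chambers are the \emph{fillers}. A \emph{panel} is a facet of a filler that is not on the boundary of the container.

Let $\Omega$ be the total area of the panels, each counted once, and let $D$ be the total area of the doors. There are at most $9k^2$ doors, so $D\leq36k^2$. Our target cost is
$$T=2\Omega+D=O(k^5).$$

We use three small parameters. The first is $\rho=1/(1000k^2)$. The second is $\beta\leq\rho/2$, where $1/\beta$ is an integer polynomial in $k$, fixed in Lemma~\ref{lem:sound}. The third is $\mu\leq\beta/4$, where $1/\mu$ is polynomial in $k$ and $N$, fixed in Lemma~\ref{lem:complete}. We put $\eta=\mu/m$. The set $P$ has two kinds of points.
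\begin{itemize}
\item \emph{Layer points.} For each panel, choose one filler of which it is a facet. Take every point in the relative interior of the panel whose two coordinates along the panel are multiples of $\beta$. Move it perpendicularly into the filler by $2\mu$ and by $3\mu$, and add both resulting points to $P$.
\item \emph{Corner points.} For a site $c$ and $q\in\{-m-1,\ldots,m\}^3$, let $p_c(q)$ have local coordinates $u_e=\eta q_e$ if $q_e\geq-m$, and $u_e=-A/2$ if $q_e=-m-1$. Add $p_c(q)$ to $P$ unless $q+(1,1,1)$ is at most some allowed triple of $c$.
\end{itemize}
The size of $P$ is polynomial in $k$ and $N$, and does not depend on $\mu$.

The \emph{core} of a site is its chamber with every facet moved inwards by $\rho$. If a box $R$ contains the core, its \emph{reach} is the triple $r$ such that $\eta r_e$ is the largest value of $u_e$ on $R$.

\begin{lemma}\label{lem:corner}
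A box $R$ containing the core of $c$ has no corner point of $c$ in its interior if and only if its reach $r$ is at most some allowed triple of $c$.
\end{lemma}
\begin{proof}
The point $p_c(q)$ is interior to $R$ exactly when, for each $e$, either $q_e=-m-1$ or $q_e<r_e$. If this holds and $r\leq\alpha$ for an allowed triple $\alpha$, then $q+(1,1,1)\leq\alpha$. So $p_c(q)$ was not added to $P$.

For the converse, let $q_e=\max(-m-1,\min(m,\lceil r_e\rceil-1))$. Then $p_c(q)$ is interior to $R$, so it was not added. Hence $q+(1,1,1)\leq\alpha$ for an allowed triple $\alpha$. As $\alpha_e\leq m$, we have $q_e<m$, and therefore $r_e\leq q_e+1\leq\alpha_e$.
\end{proof}

\subsection{The Gap}

\begin{lemma}\label{lem:complete}
If the grid tiling instance has a solution, then $\OPT\leq T+\frac12$.
\end{lemma}
\begin{proof}
Take an assignment from Lemma~\ref{lem:network} with entries in $[-m,m]$. For a site with triple $r$, take the box $\prod_e[-A-1,\eta r_e]$ in local coordinates. For each filler, take the box obtained by moving each of its panels inwards by $3\mu$. We call these the \emph{main boxes}.

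The box of a site extends at most $\mu$ beyond its chamber, and the boxes of adjacent sites are flush. So no two main boxes meet. They are also empty. A layer point is at distance at least $2\mu$ from all chambers, and within $3\mu$ of a panel of its filler. A corner point is within $\mu$ of its chamber in each coordinate, so it avoids the boxes of the fillers. Its local coordinates are all at least $-A/2$, so it avoids the boxes of other sites. It is not interior to the box of its own site by Lemma~\ref{lem:corner}.

The inner facets of the main boxes form two walls along each panel and one wall at each door. Their total area is therefore at most $T+\mu\,k^{O(1)}$.

To partition the remaining space, place a \emph{margin} $[g-4\mu,g+4\mu]$ around the coordinate $g$ of each main plane. The ends of the margins divide the container into blocks.
\begin{itemize}
\item A block that lies in no margin is inside a main box.
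\item In a block that lies in a margin in exactly one direction, the uncovered part is void or a slab between two main boxes. Cut this slab through each of its points of $P$, perpendicularly to its two large facets.
\item Cut every other block along all axis-parallel planes through points of $P$ or facets of main boxes, and keep the uncovered parts.
\end{itemize}
This completes a valid partition, with a number of boxes bounded by a polynomial in $k$ and $N$ that does not depend on $\mu$. Every new facet either lies on a main box or has a side of length at most $8\mu$. So the cost is at most $T+\mu\,(kN)^{O(1)}$, and we choose $\mu$ to make this at most $T+\frac12$.
\end{proof}

\begin{lemma}\label{lem:sound}
If $\OPT\leq T+1$, then the grid tiling instance has a solution.
\end{lemma}
\begin{proof}
Let $\cR$ be a valid partition of cost at most $T+1$. The \emph{zone} of a panel is the open box obtained by thickening it by $\rho$ on both sides. Zones of different parallel panels are disjoint, and no zone intersects a core.

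\begin{claim}\label{cl:zones}
The walls of $\cR$ that lie in the zone of a panel, parallel to that panel, have total area at least $2\Omega-\frac1{10}$.
\end{claim}
\noindent\emph{Proof of claim.} A \emph{probe} is a segment that traverses a zone perpendicularly to its panel. We measure sets of probes by their area on the panels, and ignore the null set of probes that lie in the plane of a wall. A probe is \emph{bad} if it crosses fewer than two walls.

A bad probe does not cross a wall at both of the depths $2\mu$ and $3\mu$. So some $R\in\cR$ has the point of the probe at one of these depths in its interior, and covers the probe from there to one end. This part has length at least $\rho-3\mu\geq\rho/2$.

Suppose that the probe is farther than $\beta$ from the edges of its panel. If both sides of $R$ along the panel were longer than $\beta$, then $R$ would have a layer point in its interior. Hence $R$ has a side of length at most $\beta$. By Observation~\ref{obs:volume}, such boxes have total volume at most $2\beta(T+1)$.

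Let $\Pi=k^{O(1)}$ be the total perimeter of the panels. Summing over the three directions, the bad probes have measure at most
$$\beta\,\Pi+3\cdot\frac{2\beta(T+1)}{\rho/2}.$$
We choose $\beta$ to make this at most $\frac1{20}$. Every other probe crosses two walls, and the claim follows.\\

By Claim~\ref{cl:zones}, the walls inside the cores have area at most $D+\frac{11}{10}<A^2/2$. Each core is a cube of side at least $A$. By Observation~\ref{obs:volume}, applied to the restriction of $\cR$ to the core of $c$, that core lies in a single box $R_c\in\cR$. By Lemma~\ref{lem:corner}, the reaches of these boxes form a permitted assignment. In particular, every entry of a reach is between $-\rho/\eta$ and $m$.

Consider the door between $c$ and $c'$. The box $R_c$ extends at most $\mu<\rho$ past the plane of the door, so $R_c\neq R_{c'}$. The projections of the two cores to this plane overlap in a square of area at least $4-8\rho$ inside the door. Over this square, each of $R_c$ and $R_{c'}$ has a facet within distance $\rho$ of the door. The two facets coincide there exactly when the two reach entries have sum zero. None of this area was counted in Claim~\ref{cl:zones}.

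Thus every door contributes at least $4-8\rho$, and a door where the assignment is not flush contributes twice as much. If there were such a door, we would have
$$\cost(\cR)\geq\big(2\Omega-\tfrac1{10}\big)+\big(D-72k^2\rho\big)+(4-8\rho)>T+1.$$
So the assignment is flush, and Lemma~\ref{lem:network} gives a solution.
\end{proof}

\begin{theorem}\label{thm:hard}
Minimum box partition in three dimensions has no EPTAS unless $\mathrm{FPT}=\mathrm{W}[1]$. Under ETH, it has no $(1+\eps)$-approximation in time $f(\eps)\,|I|^{o(\eps^{-1/5})}$ for any computable $f$, where $|I|$ is the size of the input.
\end{theorem}
\begin{proof}
The instance is constructed in time polynomial in $k$ and $N$. Choose $\eps=\Theta(k^{-5})$ with $\eps\leq1/(4T+2)$. If the grid tiling instance has a solution, then by Lemma~\ref{lem:complete} a $(1+\eps)$-approximation costs at most $T+\frac34$. If it has none, then by Lemma~\ref{lem:sound} every valid partition costs more than $T+1$. So an EPTAS would solve \textsc{Grid Tiling with $\leq$} in time $f'(k)N^{O(1)}$, and the second kind of algorithm would solve it in time $f'(k)N^{o(k)}$.
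\end{proof}

\begin{corollary}\label{cor:hard}
Theorem~\ref{thm:hard} holds in every fixed dimension $d\geq3$.
\end{corollary}
\begin{proof}
Multiply the container by $[0,\tau]^{d-3}$ for a small $\tau$, and give every point the new coordinates $\tau/2$. If the grid tiling instance has a solution, the product of the partition from Lemma~\ref{lem:complete} with $[0,\tau]^{d-3}$ costs at most $(T+\frac12)\tau^{d-3}$.

Conversely, take a valid partition of cost at most $(T+\frac34)\tau^{d-3}$, and fix the new coordinates uniformly at random. The resulting slice is a partition of the three-dimensional container, of expected cost at most $T+\frac34$. A box that spans all new directions has an empty slice. Let $v$ be the total volume of the slices of the other boxes. By Observation~\ref{obs:volume}, $\E[v]\leq2\tau(T+1)$.

Cut each non-empty box of the slice through each point in its interior, perpendicularly to its longest side. There are at most $n$ cuts, each of area at most $v^{2/3}$. By concavity, their expected area is at most $n(2\tau(T+1))^{2/3}$. This is at most $\frac14$ for a value of $1/\tau$ that is polynomial in $k$ and $N$. So the three-dimensional instance has $\OPT\leq T+1$, and Lemma~\ref{lem:sound} applies. The same $\eps$ as before separates the two cases.
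\end{proof}

\section{Conclusion}

Minimum box partition has a PTAS in every fixed dimension. Assuming $\mathrm{FPT}\neq\mathrm{W}[1]$, the plane is the only dimension $d\geq2$ in which it has an EPTAS.\\

The running times are not tight. The planar scheme is doubly exponential in $1/\eps$ and its polynomial factor has high degree, so it is not a practical algorithm. We do not know whether time $2^{(1/\eps)^{O(1)}}n^{O(1)}$, or a near-linear dependence on $n$, is possible. For $d\geq3$, the exponent in Theorem~\ref{thm:ptas} is $O(\eps^{1-d})$, while our lower bound only excludes $o(\eps^{-1/5})$. We made no attempt to optimize the latter.\\

Our arguments charge cuts to the inner facets of a box. For rectilinear polygons with arbitrary holes, the other setting of Lingas et al.~\cite{LPRS82}, the boundaries of the holes are free and these charges are no longer available. Whether that version has an EPTAS remains open.

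\end{document}
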